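# SEVERI'S THEOREM AND COVERS OF SURFACES OF GENERAL TYPE

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Let $S$ be a smooth projective surface with canonical divisor $K$. The Severi variety $\mathcal V_{L,\delta}$ is the scheme of irreducible curves in $|L|$ with $\delta$ nodes and no other singularities. These curves have geometric genus $g=p_a(L)-\delta$. A component is *regular* if it is generically smooth of codimension $\delta$ in $|L|$. Severi [S] proved that in the plane every component is regular.

For surfaces of general type, Chiantini and Sernesi [CS] asked for which $\delta$ this remains true. When $K$ is ample and $L\equiv pK$, they proved it for $\delta<p(p-2)K^2/4$. Their method was extended to other linear systems and other singularities (see [F], [Ke]). These criteria apply to every curve of the family, and they stop near $L^2/4$, where the examples of [CS] show that singular points appear. Since $p_a(L)$ is about $L^2/2$, half of the range is left out. Near its far end, Chiantini and Ciliberto [CC] found both regular and superabundant components on general surfaces in $\mathbf P^3$.

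We treat the general point of every component over the whole range, except for a number of values of $\delta$ which is linear in $K\cdot L$. Call a component $V$ *primitive* if its curves do not all lift to one finite cover of $S$ of degree at least two. Let $\tau(V)$ be the dimension of the tangent space to $\mathcal V_{L,\delta}$ at a general point of $V$, minus $\dim V$. The main result, Theorem 2.2, holds on any surface. For surfaces of general type it reads as follows, with the absolute constant $c=240000$.

**Corollary 2.7.** *Let $S$ be a minimal surface of general type and let $L\equiv pK$, or more generally let $L-30K$ be nef. Assume*
$$\delta\le p_a(L)-c\,K\cdot L .$$
*Then a primitive component $V$ of $\mathcal V_{L,\delta}$ is either regular, or everywhere non-reduced with*
$$\tau(V)\ge \frac{g}{c\,K\cdot L}.$$
*In particular, Severi's theorem holds for every primitive component which has a reduced point.*

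In this range the curves of any non-regular component lift to covers of $S$. Either the cover is fixed and the component is imprimitive, or the cover moves and the component is non-reduced.

Apart from the value of $c$, which we have not optimized, the range and the conclusion are sharp:

* Primitivity is needed (Example 4.3).
* There are primitive, generically smooth, superabundant components with $g=2K\cdot L-1$ and $K\cdot L$ arbitrarily large (Example 4.4).
* The non-reduced case occurs on a fixed surface with $g/(K\cdot L)$ arbitrarily large and $\tau(V)\le 8g/(K\cdot L)$. It occurs for $g$ up to the order $(K\cdot L)^{3/2}$, and not beyond (Example 4.5 and Corollary 2.9).

On surfaces of large degree in $\mathbf P^3$, the construction of [CS] itself leads to non-reduced components (Example 4.6).

The proof has two steps. We first show that a rational function of small degree on the normalization of a very general curve of $V$ extends to a cover of $S$. We then differentiate an adjoint form on the cover repeatedly with respect to the parameters of the branch curve. If the branch curve moves and $\tau(V)$ is small, this produces linear series which violate Castelnuovo's bound. The same argument solves a related problem. Below, $H$ is a polarization as in Section 1, for instance $5K$.

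**Theorem 3.2.** *Let $V$ be a primitive, generically reduced component with $g\ge12000\,H\cdot L$. On the normalization of a very general curve of $V$, every rational function of degree $a\le g/12000$ is the restriction of a rational function on $S$ whose polar divisor has $H$-degree at most $2a\,(H\cdot L)/g$.*

Several ingredients have precedents. Normal bundles of maps are used as in [AC]. Nagata's theorem is applied to an extension with many sections as in [GL]. The relation between passing through general points and generation of the normal bundle is the one used in [CLM]. Covers attached to moving curves appear in [No] and [Ko], and the bound on their degree by the index theorem is Nori's. Primitive components with respect to étale covers appear in [Bu]. The non-reduced components are analogous to Mumford's [M].

We do not study irreducibility. We also do not decide whether a very general surface in $\mathbf P^3$ has imprimitive components in our range.

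Section 1 collects estimates on linear series. Section 2 proves the main theorem. Section 3 concerns functions of small degree and geometric linear normality. Section 4 contains the examples.

We work over $\mathbf C$. A divisor on $S$ and its pull-backs are denoted by the same letter.

## 1. PRELIMINARIES

Let $S$ be any smooth projective surface. Fix a divisor $H$ such that $|H|$ is base point free and defines a birational morphism, and such that $H-K$ is nef. Let $V$ be a component of $\mathcal V_{L,\delta}$, and assume
$$d:=H\cdot L>0 .$$
For $C\in V$, let $\Xi$ be the set of nodes and $f:\Gamma\to S$ the normalization map. It is an immersion with normal bundle $N=\omega_\Gamma(-K)$. The tangent space of $\mathcal V_{L,\delta}$ at $C$ is
$$T=H^0(S,\mathcal I_\Xi(L))/(C)\subset H^0(\Gamma,N).$$
Thus $V$ is regular exactly when, for general $C$, the nodes impose independent conditions on $|L|$. If $\tau(V)>0$, the Severi variety is non-reduced at every point of $V$.

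Since $H^1(S,-H)=0$, every section of $\mathcal O_C(L-H)$ lifts to $S$. Therefore
$$u\cdot H^0(\Gamma,N-H)\subset T\qquad\text{for all }u\in H^0(S,H). \tag{1}$$
Also $h^0(S,L)\ge h^0(C,L-H)\ge p_a(L)-1-K\cdot L-d$. As $K\cdot L\le d$, we get
$$\dim V\ge\dim|L|-\delta\ge g-2d-2. \tag{2}$$

**Lemma 1.1.** *The cokernel of $H^0(S,L)\to H^0(\mathcal O_\Xi)$ has dimension at most $h^0(\Gamma,K+H)-h^0(C,K+H)$.*

*Proof.* Apply duality to
$$0\to f_*(N-H)\to\mathcal O_C(L-H)\to\mathcal O_\Xi\to0 .$$
It shows that the stated number is the corank of $H^0(C,L-H)\to H^0(\mathcal O_\Xi)$. Lift the sections to $S$ and multiply them by a section of $H$ which vanishes at no node. ∎

**Lemma 1.2.** *Let $Y\to S$ be a generically finite morphism from a smooth projective surface. Then $|K_Y+3H|$ is non-empty, and its fixed components have $H$-degree zero.*

*Proof.* Let $p:Y\to\mathbf P^n$ be the composite with the map given by $|H|$. By the Grauert–Riemenschneider and Kawamata–Viehweg vanishing theorems, $p_*\omega_Y$ is $3$-regular. So $p_*\omega_Y(3)$ is globally generated. Hence $K_Y+3H$ is generated over the open set where $p$ is finite. ∎

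Taking $Y=S$ gives $K\cdot L\ge-3d$. Hence
$$2g-2-d\le\deg N\le 2g+3d. \tag{3}$$

From now on assume $g>2d+2$. Then $C$ moves by (2), and after shrinking $V$ we may assume that $|H|$ maps each of its curves birationally. Put
$$\psi(a)=\max\Big\{0,\ \frac a3,\ \frac{2a-g}3,\ a-g\Big\}.$$

**Lemma 1.3.** *We have $2g\le d^2$. Every line bundle $A$ of degree $a$ on $\Gamma$ satisfies*
$$\text{(i)}\quad h^0(A)\le 2+\frac{(a+d)^2}{2g},\qquad\qquad\text{(ii)}\quad h^0(A)\le\psi(a)+d+2 .$$

*Proof.* We may assume $h^0(A)>0$. The moving part of $|A+H|$ is a birational $g^r_n$ with $n\le a+d$, $r\ge2$ and $h^0(A)\le r+1$. Write $n-1=\mu(r-1)+\epsilon$ with $0\le\epsilon<r-1$. Castelnuovo's bound [ACGH, III.2] gives
$$g\le\binom\mu2(r-1)+\mu\epsilon\le\frac{(n-1)^2}{2(r-1)} .$$
This proves (i). For $A=\mathcal O_\Gamma$ it gives $2g\le d^2$.

For (ii), suppose first that $a\le g$.

* If $\mu\ge3$, then $r\le(n+2)/3$.
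* If $\mu=2$, the bound reads $g\le 2n-3r+1$, so $r\le(a+2d+1)/3$.
* If $\mu=1$, it reads $g\le n-r$, so $r\le d$.

In each case $h^0(A)\le a/3+d+1$. For $g<a\le2g-2$, apply this to $\omega_\Gamma-A$ and use Riemann–Roch. For $a>2g-2$ the bundle is non-special. ∎

**Lemma 1.4.** *Let $e\ge d$ and $g\ge100e$. Let $E$ be a rank two bundle on $\Gamma$ with $\deg E\le2g+5e$ and $h^0(E)\ge g-4e$. Then $E$ has a quotient line bundle of degree at most $45e$.*

*Proof.* By Nagata's theorem [Na] there is an exact sequence $0\to F\to E\to Q\to0$ with $F,Q$ line bundles and $\deg Q-\deg F\le g$. Put $y=\deg Q$. Then $y\le(3g+5e)/2$, so $2g-y>45e$. We may assume $y\ge0$. The function $\psi$ is non-decreasing with slopes at most one, so Lemma 1.3(ii) gives
$$g-4e\le\psi(y)+\psi(2g-y)+5e+2d+4\le g-\tfrac13\min(y,2g-y)+11e .$$
Hence $\min(y,2g-y)\le45e$, and so $y\le45e$. ∎

We also use a standard consequence of the Hodge index theorem. If $A,B,G$ are nef divisors on a surface and $G^2>0$, then
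$$(A\cdot B)\,G^2\le2\,(A\cdot G)(B\cdot G). \tag{4}$$

## 2. SEVERI VARIETIES AND COVERS

**Definition 2.1.** A *cover* is a finite morphism $W\to S$ of degree at least two, with $W$ normal and irreducible. A curve *lifts* to $W$ if its normalization map factors through $W$. The component $V$ is *primitive* if there is no cover to which its general member lifts.

**Theorem 2.2.** *Assume that $L-6H$ is nef and $g\ge48000\,d$. Let $V$ be a non-regular component of $\mathcal V_{L,\delta}$. Then a very general curve of $V$ lifts to a cover of degree at most $d^2/(gH^2)$. Moreover, at least one of the following holds:*

(a) *the cover can be chosen independently of the curve, so that $V$ is not primitive;*

(b) *$V$ is everywhere non-reduced, and $\tau(V)\ge g/(24000\,d)$.*

We count parameters by means of fields of definition. Fix a countable algebraically closed field $k\subset\mathbf C$ over which $S,H,L,V$ are defined. Let $C\in V$ be generic over $k$; this is the meaning of "very general".

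Suppose $k'\subset \mathbf C$ is an algebraically closed extension of $k$ of transcendence degree less than $\dim V$. Then $C$ is not defined over $k'$, so it lies in no curve defined over $k'$.

In the next three statements $e$ is an integer with
$$e\ge d,\qquad g\ge12000\,e. \tag{5}$$
Note that $\dim V\ge g-4e$ by (2), and $2\le e^2/g$ by Lemma 1.3.

**Proposition 2.3.** *Let $\varphi:\Gamma\to\mathbf P^1$ have degree at most $e$. Then the image of $\Phi=(f,\varphi)$ lies on an irreducible surface $\Sigma\subset S\times\mathbf P^1$ which dominates $S$ and is defined over an algebraically closed field $k'$ with $\operatorname{trdeg}(k'/k)\le e$.*

*Proof.* Put $X=S\times\mathbf P^1$. The pair $(C,\varphi)$ is a generic point of a smooth irreducible $k$-variety $B$ which dominates $V$. Over $B$ there is a smooth family of curves $\mathcal C$, with a map $\mathcal C\to X$ extending $\Phi$.

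On each fibre this map is an immersion, and its normal bundle $E$ is an extension
$$0\to\varphi^*T_{\mathbf P^1}\to E\to N\to0 .$$
By (3), $\deg E\le2g+5e$. After shrinking $B$, the differential of $B\to V_{\rm red}$ is surjective. It factors through $H^0(E)\to H^0(N)$, so $h^0(E)\ge\dim V\ge g-4e$.

By Lemma 1.4, on each fibre $E$ has a quotient line bundle $Q$ of degree at most $45e$. By Lemma 1.3(i),
$$h^0(Q)\le r:=\Big\lfloor 2+\frac{(46e)^2}{2g}\Big\rfloor\le\frac{1059\,e^2}{g}\le\frac e3 .$$
So for general points $x_1,\dots,x_r$ of the fibre, all sections of $E(-\sum x_i)$ lie in the kernel of $E\to Q$. In particular they generate a subsheaf of rank at most one.

The last condition is constructible on the $r$-fold fibre product $B'$ of $\mathcal C$ over $B$. It holds on a dense subset of every fibre of $B'\to B$. Therefore it holds at a $k$-generic point $\beta\in B'$ lying over $(C,\varphi)$.

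Let $\mathrm{ev}:B'\to X^r$ be the evaluation map, and let $k'$ be the algebraic closure of $k(\mathrm{ev}(\beta))$. Its transcendence degree is at most $3r\le e$. Let $G$ be the component through $\beta$ of the fibre of $\mathrm{ev}$. It is defined over $k'$, and $\beta$ is $k'$-generic in it.

Tangent vectors to $G$ at $\beta$ give sections of $E$ vanishing at all the $x_i$. Hence the map $\mathcal C\times_BG\to X$ has generic rank at most two. The closure $\Sigma$ of its image is defined over $k'$, has dimension at most two, and contains $\Phi(\Gamma)$. Since $C$ lies in no curve defined over $k'$, the variety $\Sigma$ dominates $S$. ∎

**Lemma 2.4.** *Let $\pi:Y\to S$ be a generically finite morphism from a smooth projective surface, defined over an algebraically closed field of transcendence degree $m\le e$ over $k$. Let $R$ be its ramification divisor. Suppose that $f$ lifts to $h:\Gamma\to Y$. Put $\Gamma_Y=h(\Gamma)$ and $R_\Gamma=h^*R$. Then*
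$$\dim\big(T\cap H^0(N-R_\Gamma)\big)\ge\dim V-m,\qquad\deg R_\Gamma\le15e,\qquad\Gamma_Y^2\ge g .$$

*Proof.* The curve $\Gamma_Y$ is not contained in $R$. The map $h$ is an immersion, with normal bundle $N(-R_\Gamma)\subset N$.

Realize $(Y,\pi)$ as a generic member of a family over a $k$-variety $M$ of dimension at most $m$. Realize $h$ as a generic member of a family of lifts, over a $k$-variety $B$ which maps to $M$ and dominates $V$. At this point the differential of $B\to V_{\rm red}$ is surjective. The kernel of the differential of $B\to M$ has codimension at most $m$. Its vectors deform $h$ inside $Y$, so they give sections of $N(-R_\Gamma)$. This proves the first inequality.

It follows that $h^0(N-R_\Gamma)\ge g-5e$. By Lemma 1.3(ii), $\psi(\deg(N-R_\Gamma))\ge g-8e$, that is,
$$\deg(N-R_\Gamma)\ge2g-12e .$$
The other two inequalities follow from (3) and from $\Gamma_Y^2\ge\deg(N-R_\Gamma)$. ∎

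For $\Sigma$ as in Proposition 2.3, let $W\to S$ be the normalization of $S$ in the function field of $\Sigma$, and let $\Delta\subset S$ be its reduced branch curve. Since $C$ lies in no $k'$-curve, $f$ lifts to $W$ and to every projective model of $W$ over $S$ defined over $k'$. The next proposition is the main step.

**Proposition 2.5.** *Let $m$ be the transcendence degree over $k$ of the field of definition of $\Delta$. If $m=0$, then $W\to S$ is defined over $k$. In all cases*
$$\tau(V)\ge\frac{m\,g}{6000\,e}.$$

*Proof.* Let $k_1\subset k'$ be the algebraic closure of the field of definition of $\Delta$, so $m\le e$. By purity, $W$ is étale over $S-\Delta$. In characteristic zero, finite étale covers are unchanged by an extension of algebraically closed ground fields [SGA1, XIII.4.6]. So $W$ is defined over $k_1$. This settles the case $m=0$. Assume $m>0$ and write $\tau=\tau(V)$.

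*Step 1: the model.* Let $\pi:Y\to S$ be a resolution of $W$ defined over $k_1$. If $\Gamma_Y$ contains a $k_1$-point, blow it up. This increases $\deg R_\Gamma$, which is bounded by Lemma 2.4. So after finitely many blow-ups we may assume that $\Gamma_Y$ contains no $k_1$-point.

By Lemma 1.2, there is a section $\sigma$ of $K_Y+3H$, defined over $k_1$, which vanishes on no component of $R$ of positive $H$-degree.

Spread these data out. We get a smooth $k$-variety $M$ of dimension $m$, a smooth family $\mathcal Y\to M$, and a morphism $\Pi:\mathcal Y\to S\times M$, whose fibre over a generic point $t$ is $\pi$. The map from $M$ to the Hilbert scheme of $S$ given by the branch curve is generically finite, hence unramified at $t$. Let $\mathcal R$ be the ramification divisor of $\Pi$. We regard $\sigma$ as a rational section of $\Pi^*(K+3H)$ on $\mathcal Y$, with poles bounded by $\mathcal R$.

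*Step 2: derivatives.* Choose étale coordinates $t_1,\dots,t_m$ on $M$. The vector fields $\partial_i=\partial/\partial t_i$ on $S\times M$ lift to commuting rational vector fields on $\mathcal Y$, with poles bounded by $\mathcal R$. They act on rational sections of any line bundle pulled back from $S$. Put
$$U_j=\big\langle(\partial^\alpha\sigma)|_Y:\ |\alpha|\le j\big\rangle .$$
This is a space of rational sections of $K+3H$ on $Y$, regular outside $R$, and it is defined over $k_1$. We claim that
$$\dim U_j\ge jm. \tag{6}$$

Let $\xi$ be a local equation of the family of branch curves. A non-zero vector $v\in T_tM$ gives a non-zero section $\partial_v\xi$ of the normal bundle of the reduced curve $\Delta$. The curves contracted by $|H|$ are defined over $k$ and do not move. So we can find general points $x_1,\dots,x_m$ on the remaining components of $\Delta$, and a basis $v_1,\dots,v_m$ of $T_tM$, such that $(\partial_{v_i}\xi)(x_l)$ is the identity matrix. We extend each $\partial_{v_i}$ as a combination of $\partial_1,\dots,\partial_m$ with constant coefficients.

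Above $x_l$ there is a point where $\Pi$ has the local analytic form
$$(x,z,t)\mapsto(x,\ \xi=z^\epsilon,\ t),\qquad\epsilon\ge2,$$
and where $\sigma=z^{1-\epsilon}w$ with $w$ a unit. By induction on $j=|\alpha|$,
$$\partial^\alpha\sigma=\prod_{i=1}^{j}\Big(\frac1\epsilon-i\Big)\cdot\prod_i(\partial_i\xi)^{\alpha_i}\cdot w\,z^{1-\epsilon-j\epsilon}+\text{terms with a pole of lower order}.$$
The numerical factor is non-zero. The coefficient of $z^{1-\epsilon-j\epsilon}$ at this point is a linear form on $U_j$ which vanishes on $U_{j-1}$. These $m$ linear forms show that $\partial_{v_1}^j\sigma,\dots,\partial_{v_m}^j\sigma$ are independent modulo $U_{j-1}$, for every $j\ge1$. This proves (6).

*Step 3: poles.* Let $Z_j$ be the smallest divisor supported on $R$, not necessarily effective, such that $U_j\subset H^0(Y,K+3H+Z_j)$. A vector field with a pole of order at most $b$ along a divisor lowers the order of a function along it by at most $b+1$. Orders along $\mathcal R$ can be computed on the generic fibre $Y$. Hence
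$$Z_0\le R,\qquad Z_j\le Z_{j+1}\le Z_j+2R. \tag{7}$$

Put $A_j=h^*(K+3H+Z_j)$ and $a_j=\deg A_j$. By Lemma 2.4, $a_0\le19e$ and $0\le a_{j+1}-a_j\le30e$.

By the minimality of $Z_j$, the base locus of $U_j$ meets $R$ in finitely many points. They are $k_1$-points, so $\Gamma_Y$ avoids them. Thus there is a section $\sigma_j\in H^0(\Gamma,A_j)$ which vanishes at no point of $R_\Gamma$.

The curve $\Gamma_Y$ is nef and $\Gamma_Y^2\ge g$. So the restriction $U_j\to H^0(\Gamma,A_j)$ is injective whenever $a_j<g$. By (6), the $a_j$ cannot all be less than $a_0+e$. Let $J$ be the least index with $a_J\ge a_0+e$. Then $a_J\le50e<g$, and Lemma 1.3(i) gives
$$Jm\le h^0(A_J)\le1500\,e^2/g. \tag{8}$$

*Step 4: the tangent space.* Put $P=f^*(K+H)$, so that $N-H=\omega_\Gamma-P$. Choose $u\in H^0(S,H)$ vanishing at no point of $R_\Gamma$. By (1), multiplication by $u$ gives an injection
$$\frac{H^0(N-H)}{H^0(N-H-R_\Gamma)}\hookrightarrow\frac{T}{T\cap H^0(N-R_\Gamma)} .$$
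The space on the right has dimension at most $m+\tau$, by Lemma 2.4. By Riemann–Roch, every divisor $D$ with $0\le D\le R_\Gamma$ therefore satisfies
$$h^0(P+D)-h^0(P)\ge\deg D-m-\tau. \tag{9}$$

Apply this to
$$D_j=\min\big(h^*(Z_{j+1}-Z_j),\ R_\Gamma\big).$$
By (7), $\deg D_j\ge(a_{j+1}-a_j)/2$. Since $\sigma_j$ vanishes at no point of $D_j$, multiplication by $\sigma_j$ gives an injection
$$\frac{H^0(P+D_j)}{H^0(P)}\hookrightarrow\frac{H^0(P+A_{j+1})}{H^0(P+A_j)} .$$
Summing (9) over $0\le j<J$, we obtain
$$h^0(P+A_J)\ge\frac e2-J(m+\tau).$$

On the other hand $\deg(P+A_J)\le52e$, so $h^0(P+A_J)\le1500\,e^2/g$ by Lemma 1.3(i). Together with (8) this gives
$$\frac e2\le\frac{1500\,e^2}{g}\Big(2+\frac\tau m\Big).$$
Hence, by (5),
$$\frac\tau m\ge\frac g{3000\,e}-2\ge\frac g{6000\,e}.\qquad∎$$

It remains to relate functions to obstructions. Choose $\eta\in H^0(S,K+3H)$ and $u\in H^0(S,H)$ which do not vanish identically on $C$. For a non-zero $\zeta\in H^0(\Gamma,K+H)$, the function
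$$\varphi_\zeta=\zeta u^2/\eta$$
has degree at most $4d$.

**Lemma 2.6.** *Assume that $L-6H$ is nef and $g\ge48000\,d$. Apply Proposition 2.3 to $\varphi_\zeta$ with $e=4d$. If $\Sigma\to S$ is birational, then $\zeta\in H^0(C,K+H)$.*

*Proof.* The surface $\Sigma$ is the graph of a rational function $\tilde\varphi$ on $S$ which extends $\varphi_\zeta$. Let $Y$ be a resolution of $\Sigma$ defined over $k'$, and let $F$ be the pull-back to $Y$ of $\mathcal O_{\mathbf P^1}(1)$. Then $F\cdot\Gamma_Y\le4d$. By (4) and Lemma 2.4, $F\cdot L\le8d\,L^2/g$.

The rational section $\tilde\varphi\eta/u^2$ of $K+H$ on $S$ restricts to $\zeta$. Write its divisor as $Z'-Z$, with $Z$ and $Z'$ effective and without common components. Neither contains $C$. Since $L^2\ge\deg N\ge g$, we have
$$Z\cdot L\le\frac{8d\,L^2}g+2d\le\frac{L^2}8 .$$

Let $\gamma$ be a branch of $C$ at a point $x$. Since $\zeta$ is regular on $\Gamma$, we have $Z'\cdot\gamma\ge Z\cdot\gamma$. As $\gamma$ is smooth, the scheme $Z\cap Z'\cap\gamma$ has length $Z\cdot\gamma$. So $(Z\cdot Z')_x\ge Z\cdot\gamma$. There are at most two branches at each point, and therefore
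$$\tfrac12\,Z\cdot L\le Z\cdot Z'=Z\cdot(K+H)+Z^2 .$$
Now $Z\cdot(K+H)\le2Z\cdot H\le\frac13Z\cdot L$, because $H-K$ and $L-6H$ are nef. By the index theorem, $Z^2\le(Z\cdot L)^2/L^2\le\frac18Z\cdot L$. Since $\frac13+\frac18<\frac12$, we get $Z\cdot L=0$. So $Z$ is disjoint from $C$, and the section is regular near $C$. ∎

*Proof of Theorem 2.2.* Since $V$ is not regular, Lemma 1.1 gives a section $\zeta\in H^0(\Gamma,K+H)$ which does not descend to $C$. Apply Proposition 2.3 to $\varphi_\zeta$ with $e=4d$. By Lemma 2.6, the resulting morphism $W\to S$ has degree $\nu\ge2$. On a resolution $Y$ of $W$, the index theorem and Lemma 2.4 give
$$\nu H^2\le d^2/\Gamma_Y^2\le d^2/g .$$

Now use Proposition 2.5. If $m=0$, then $W$ is defined over $k$. Since $C$ is generic over $k$ and lifts to $W$, so does the general member of $V$. This is case (a). If $m\ge1$, we get (b). ∎

**Corollary 2.7.** *Let $S$ be a minimal surface of general type and let $L\equiv pK$, or more generally let $L-30K$ be nef. Assume $g\ge c\,K\cdot L$, where $c=240000$. Then a primitive component $V$ of $\mathcal V_{L,\delta}$ is either regular, or everywhere non-reduced with $\tau(V)\ge g/(c\,K\cdot L)$.*

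*Proof.* By Bombieri's theorem [Bo], $|5K|$ is base point free and birational. Apply Theorem 2.2 with $H=5K$. If $L\equiv pK$, the inequality $p_a(L)\ge c\,K\cdot L$ forces $p\ge30$. ∎

For a smooth surface of degree at least five in $\mathbf P^3$ we can take $H=K$. The nefness condition is again automatic.

**Corollary 2.8.** *Let $S\subset\mathbf P^3$ be a smooth surface of degree $s\ge5$, and let $L=\mathcal O_S(n)$. If*
$$\delta\le\frac{ns(n+s-4)}2+1-48000\,ns(s-4),$$
*then every primitive, generically reduced component of $\mathcal V_{L,\delta}$ is regular.*

**Corollary 2.9.** *Under the hypotheses of Theorem 2.2, a primitive non-regular component has $g\le380\,d^{3/2}$.*

*Proof.* By Lemmas 1.1 and 1.3, $\tau(V)\le h^0(\Gamma,K+H)\le6d^2/g$. Compare this with (b). ∎

## 3. A RELATED PROBLEM: FUNCTIONS OF SMALL DEGREE

A theorem of Max Noether says that the pencils of minimal degree on a smooth plane curve are cut out by lines. The geometric linear normality studied in [CS] is a statement of the same kind for nodal curves.

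**(3.1) Problem.** *Which linear series on the normalization of a general curve of a Severi variety come from the surface?*

**Theorem 3.2.** *Let $V$ be a primitive, generically reduced component with $g\ge12000\,d$. On the normalization of a very general curve of $V$, every rational function of degree $a\le g/12000$ is the restriction of a rational function on $S$ whose polar divisor has $H$-degree at most $2ad/g$.*

*Proof.* Apply Proposition 2.3 with $e=\max(a,d)$. Since $\tau(V)=0$, Proposition 2.5 shows that $W$ is defined over $k$. By primitivity $W=S$, so $\Sigma$ is the graph of a rational function. With $Y$ and $F$ as in the proof of Lemma 2.6, inequality (4) gives
$$F\cdot H\le2ad/\Gamma_Y^2\le2ad/g .\qquad∎$$

By [CS, Theorem 3.5], a nodal curve in $|\mathcal O_S(n)|$ on a smooth surface of degree $s\ge 5$ in $\mathbf P^3$ is geometrically linearly normal if $\delta<ns(n-2)/4$. For general members of components, the bound can be asymptotically doubled.

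**Corollary 3.3.** *In the range of Corollary 2.8, the general curve of every primitive, generically reduced component satisfies $h^0(\Gamma,\mathcal O(1))=4$.*

*Proof.* As in the last proof, $\Sigma\to S$ is birational for every $\varphi_\zeta$. By Lemma 2.6, every section of $\mathcal O(2s-8)$ on $\Gamma$ descends to $C$. Multiplying by a power of a linear form which vanishes at no node, we get the same for $\mathcal O(1)$. Finally $h^0(C,\mathcal O(1))=4$, since $C$ is a non-degenerate complete intersection. The statement passes from very general to general curves by semicontinuity. ∎

## 4. THE EXAMPLES

We need two lemmas, one to produce nodal curves and one to check primitivity.

**Lemma 4.1.** *Let $\pi:Y\to S$ be a finite morphism of smooth surfaces whose differential is nowhere zero. Let $G=jG_0$, with $G_0$ very ample and $j\ge3$. Then a general curve of $|G|$ is mapped birationally onto a nodal curve.*

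*Proof.* Every subscheme of length at most four imposes independent conditions on $|G|$. Consider the following configurations:

* a tangent direction killed by $d\pi$ (length 2, at most 1 parameter);
* three points of a fibre (length 3, at most 2 parameters);
* two points of a fibre, with tangent directions having the same image (length 4, at most 3 parameters).

A general curve of $|G|$ contains none of them. It contains only finitely many pairs of points of a fibre (length 2, at most 2 parameters). ∎

**Lemma 4.2.** *Suppose that the general member of $V$ lifts to a cover $W$. Let $\pi:Y\to S$ be finite with $Y$ smooth, and let $\Lambda$ be a base point free linear system on $Y$ with two-dimensional image. Suppose that the general member of $\Lambda$ is mapped birationally onto a component of multiplicity one of a curve in the closure of $V$. Then $\pi$ factors through $W$.*

*Proof.* Approach such a curve by a one-parameter family of general members of $V$. After a base change, the lifts give a rational map from the total space to $W$. The total space is smooth at the generic point of a multiplicity one component, so the map is defined there. Hence the general member of $\Lambda$ lifts to $Y\times_SW$.

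By Bertini's theorem, its inverse image in each component of $Y\times_SW$ is irreducible. So one of these components has degree one over $Y$. ∎

**Example 4.3 (primitivity is needed).** Let $S$ be the Godeaux surface, with its étale cover of degree five by the Fermat quintic $Y$. For $j\ge3$, the general curves of $|jK_Y|$ map to nodal curves on $S$. Since $q(Y)=0$, we have $h^0(N)=\dim|jK_Y|$, so these curves fill a generically smooth component.

Its dimension is $g-2-K\cdot L+\chi(\mathcal O_Y)$. This exceeds the expected dimension by $\chi(\mathcal O_Y)-\chi(\mathcal O_S)=4$. The ratio $g/(K\cdot L)$ tends to infinity with $j$.

**Example 4.4 (a linear bound is needed).** Let $S\to\mathbf P^2$ be the double cover branched along a smooth octic. Then $K$ is the pull-back of a line and $K^2=2$. Take $n\ge30$ and $L=nK$. The inverse image of a general rational plane curve of degree $n$ is an irreducible nodal curve with
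$$\delta=(n-1)(n-2),\qquad g=4n-1=2K\cdot L-1 .$$
These curves depend on $3n-1$ parameters. The bundle $N$ is the pull-back of $\mathcal O_{\mathbf P^1}(3n-2)$, so
$$h^0(N)=h^0(\mathcal O_{\mathbf P^1}(3n-2))+h^0(\mathcal O_{\mathbf P^1}(-n-2))=3n-1 .$$
Thus they fill a generically smooth component $V$. It is superabundant, because $\dim|L|-\delta=2n+1$.

Rational plane curves degenerate to unions of general lines. So $V$ is primitive, by Lemma 4.2 with $Y=S$ and $\Lambda=|K|$.

**Example 4.5 (the gap and the exponent $3/2$ are sharp).** Let $S=B_1\times B_2$ be a product of curves of genus two. Fix a multiple $n$ of three with $n\ge4c$, and an integer $l>n$.

For any two points of $B_1$ there is a cover $B'\to B_1$ of degree $l$, simply branched at those points, with monodromy group $\mathfrak S_l$. To construct it, send one handle generator to $(1\,2\cdots l)$, the other three to the identity, and both meridians to $(1\,2)$. The curve $B'$ has genus $l+2$. Put $Y=B'\times B_2$.

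Fix a line bundle $A_2$ of degree $n$ on $B_2$, and a line bundle $A_1$ of degree $ln$ on $B_1$. Let $A\in\operatorname{Pic}(B')$ vary in a component of the fibre of the norm map over $A_1$. This component has dimension $l$. Each bundle $G=A\boxtimes A_2$ is the cube of a very ample bundle. By Lemma 4.1, its general curves map to nodal curves in the fixed linear system of
$$L=A_1\boxtimes A_2^{\otimes l}\equiv\tfrac{ln}2K .$$
We compute
$$K\cdot L=4ln,\qquad g=ln^2+(2l+1)n+1,\qquad\dim|L|-\delta=ln^2-2ln+n .$$
The curves so obtained form an irreducible family of dimension
$$\dim|G|+l=(ln-l-1)(n-1)-1+l=ln^2-2ln+2l-n .$$
This exceeds the expected dimension by $2(l-n)>0$.

There are infinitely many choices of the branch points, and only finitely many components of $\mathcal V_{L,\delta}$. So some component $V$ contains the families given by two different choices. Neither of the two covers has an intermediate cover, and their branch curves differ. By Lemma 4.2, $V$ is primitive. It is superabundant and $g\ge c\,K\cdot L$. By Corollary 2.7, *$V$ is everywhere non-reduced.*

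At a curve of our family,
$$\dim T\le h^0(N)\le h^0(G|_\Gamma)+R\cdot G\le\dim|G|+q(Y)+2n ,$$
where $q(Y)=l+4$. By semicontinuity,
$$\tau(V)\le2n+4\le\frac{8g}{K\cdot L}.$$
So the lower bound in Corollary 2.7 has the right order. Taking $l=n+1$ gives $g\ge\frac19(K\cdot L)^{3/2}$, so the exponent in Corollary 2.9 is attained.

**Example 4.6 (surfaces in $\mathbf P^3$).** Let $S\subset\mathbf P^3$ be any smooth surface of degree $s$. Let $Q$ be a quadric transverse to $S$, and let $Y\subset\mathbf P^4$ be the double cover $z^2=Q$ of $S$. For $j\ge3$, the general curves of $|\mathcal O_Y(j)|$ map to nodal curves in $|\mathcal O_S(n)|$, where $n=2j$, with
$$\delta=\frac{ns(n-2)}4,\qquad g=sj(j+s-3)+1 .$$
These are the curves of [CS, Example 4.1 and Remark 4.6]. For $j>s-3$, Riemann–Roch gives
$$\dim|\mathcal O_Y(j)|-\big(\dim|\mathcal O_S(n)|-\delta\big)=\binom s3-2sj .$$
For $s=5$ this is negative, and [CS, Proposition 4.2] shows that the curves are singular points of a generically smooth Severi variety.

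Suppose instead that $s$ is large and
$$96000\,s\le j<\frac{(s-1)(s-2)}{12}.$$
Then the family is superabundant, and it lies in the range of Corollary 2.8. Some component contains the families given by two quadrics with different intersections with $S$. That component is primitive by Lemma 4.2. Hence it is everywhere non-reduced.
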